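\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\def\pf{\noindent \emph{Proof.}\ }
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\begin{document}

\title{On the Asymptotic Number of Reticulations\\ Needed to Display Many Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By counting phylogenetic networks, Weller and Zeh (2026) found the order of magnitude of the number of reticulations needed to display $t$ trees with $n$ leaves in the worst case. Here, we study the first-order asymptotics. For rooted trees, we show that this number is asymptotic to
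\[
\frac{(t-1)\,n\log_2 n}{\log_2 n+t\log_2(4/3)}\quad\text{if } t\le\log_{3/2}n,\qquad\text{and to}\qquad 2n\log_2 n\quad\text{if } t/\log n\to\infty.
\]
For the remaining $t$, we determine it within a factor of $1.11$. In particular, a smallest network displaying all trees has $(2+o(1))n\log_2n$ reticulations, twice the classical counting bound. For unrooted trees, the answer is $(1+o(1))(t-1)n\log_2n/(t+\log_2n)$ for all $t\ge2$. The proofs combine a Bregman-type inequality for disjoint paths, a weighted count of networks by Gaussian moments, and an entropy construction.
\end{abstract}

\section{Introduction}

Different genes of the same species often have different trees, and a {\it phylogenetic network} reconciles these trees by displaying all of them. How large such a network must be depends on two counting questions: how many networks are there, and how many trees can each of them display? For tree-child networks, the first question was studied by McDiarmid et al.\ \cite{MSW} and Fuchs et al.\ \cite{FYZ}, and it was recently settled by Maci\'a and Stufler \cite{MS} and Pons Viver \cite{PV1}. The second was considered for tree-child networks in \cite{MuSe} and for reticulation-visible networks in \cite{PV2}. Networks in these classes have only linearly many reticulations, which is too few to display a large set of unrelated trees. We therefore treat both questions together for general networks.

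A (rooted, binary) phylogenetic network is a directed acyclic graph (DAG) without parallel edges which consists of
\begin{itemize}
\item[(i)] one root $\rho$, with indegree $0$ and outdegree $1$;
\item[(ii)] leaves labeled by $[n]=\{1,\ldots,n\}$, with indegree $1$ and outdegree $0$;
\item[(iii)] {\it tree nodes}, with indegree $1$ and outdegree $2$;
\item[(iv)] {\it reticulations}, with indegree $2$ and outdegree $1$.
\end{itemize}
If there are $r$ reticulations, then there are $n+r-1$ tree nodes. The networks with $r=0$ are the {\it trees}, and there are $(2n-3)!!$ of them.

\begin{Def}
A network $\cN$ displays a tree $T$ if it contains a subdivision of $T$ with the same root and the same labeled leaves. We write $d(\cN)$ for the number of trees displayed by $\cN$. Moreover, $h(n,t)$ is the least $r$ such that any $t$ trees with $n$ leaves (not necessarily distinct) are displayed by one network with at most $r$ reticulations.
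\end{Def}

Thus, $h(n,t)$ is the largest {\it hybridization number} of $t$ trees. Placing the trees side by side and merging equally labeled leaves gives
\begin{equation}\label{trivial}
h(n,t)\le (t-1)n.
\end{equation}
Baroni et al.\ \cite{BSS} showed that $h(n,2)=n-2$. Van Iersel et al.\ \cite{IJW} gave a lower bound for $t=3$ and asked about general $t$, and Wu and Zhang \cite{WuZh} improved (\ref{trivial}). Weller and Zeh \cite{WZ} then proved that (\ref{trivial}) is asymptotically tight for $t=o(\log n)$, and that $h(n,t)=\Omega(n\log n)$ once $t$ is of order $\log n$. At the other extreme are networks which display all trees. After constructions of Francis and Steel \cite{FS}, Hayamizu \cite{Ha} and Zhang \cite{Zh}, it was shown by Bordewich and Semple \cite{BS} that $O(n\log n)$ reticulations suffice for this, whereas the bound $d(\cN)\le 2^r$ shows that $(1-o(1))n\log_2n$ are necessary.

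These results leave the leading constant open as soon as $t$ is at least of order $\log n$, which is exactly when a network becomes substantially smaller than the list of its trees. Our main result concerns this constant. Throughout, $\log$ denotes the logarithm to base $2$.

\begin{thm}\label{main}
Set
\[
A=\max\Big\{\log n+t\log\frac43,\ \frac{t+\log_{3/2}n}{2}\Big\},\qquad
B=\max\Big\{\log n+t\log\frac43,\ \frac{t+\log n}{2}\Big\}.
\]
Then, as $n\to\infty$, uniformly for $t\ge2$,
\[
(1-o(1))\frac{(t-1)n\log n}{A}\le h(n,t)\le(1+o(1))\frac{(t-1)n\log n}{B}.
\]
We always have $A/B<1.11$, and
\[
h(n,t)\sim\begin{cases}\dfrac{(t-1)n\log n}{\log n+t\log(4/3)},&\text{if } 2\le t\le\log_{3/2}n;\\[3mm]
2n\log n,&\text{if } t/\log n\to\infty.\end{cases}
\]
The lower bound also holds, with probability tending to $1$, for the hybridization number of $t$ independent uniformly random trees.
\end{thm}

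The factor $2$ appears because the bound $2^r$ is far from the truth for large $r$.

\begin{thm}\label{displayed}
Every network $\cN$ with $n$ leaves and $r$ reticulations satisfies
\[
d(\cN)\le\binom{n+r-1}{n-1}2^{r/2}.
\]
\end{thm}

\begin{cor}\label{cor-univ}
{\rm (a)} The least number of reticulations of a network displaying all trees with $n$ leaves is $2n\log n+O(n(\log\log n)^2)$.

{\rm (b)} If $r/n\to\infty$ and $r\le 2n\log n$, then the maximum of $d(\cN)$ over the networks with $n$ leaves and at most $r$ reticulations is $2^{(1/2+o(1))r}$.
\end{cor}

For the analogous quantity $h^{\rm u}(n,t)$ of unrooted trees and networks, which is defined in Section~\ref{sec-unrooted}, we obtain the asymptotics without any exceptional range.

\begin{thm}\label{unrooted}
As $n\to\infty$, uniformly for $t\ge 2$,
\[
h^{\rm u}(n,t)\sim\frac{(t-1)n\log n}{t+\log n}.
\]
\end{thm}

\begin{Rem}
Displaying all rooted trees thus takes asymptotically twice as many reticulations as displaying all unrooted trees, although the numbers of rooted and unrooted trees differ only by the factor $2n-3$.
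\end{Rem}

Let us indicate where these formulas come from. A list of $t$ trees contains about $tn\log n$ bits, and the leaf labels of a network account for $n\log n$ of them. A reticulation contributes in two ways. Its position in the network is worth up to $\log n$ bits, once. The choice of its parent is worth a constant number of bits for each of the $t$ trees. By Theorem~\ref{displayed}, this constant is at most $1/2$. We will see that it is only $\log(4/3)$ for networks whose positions carry their full $\log n$ bits. For the upper bounds, we store one part of each tree in the edges of the network. The other part is produced by choices of parents in the pieces of the network which store the other trees.

Theorem~\ref{displayed} is proved in Section~\ref{sec-displayed} and the lower bound of Theorem~\ref{main} in Section~\ref{sec-count}. Section~\ref{sec-perm} reduces the upper bounds to a problem on permutations and contains the proof of Corollary~\ref{cor-univ}. The main construction is given in Section~\ref{sec-constr} and is adapted to unrooted networks in Section~\ref{sec-unrooted}. Open problems are collected in Section~\ref{sec-con}. From now on, $L:=\log n$, and $C$ denotes an absolute constant which may change from line to line.

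\section{The Number of Displayed Trees}\label{sec-displayed}

We deduce Theorem~\ref{displayed} from an inequality for disjoint paths.

\begin{Def}
A router of width $m$ is a DAG $G$ with $2m$ distinct terminals: $m$ numbered sources of indegree $0$ and $m$ numbered sinks of outdegree $0$. It realizes $\sigma\in\Sym(m)$ if there are vertex-disjoint directed paths from source $x$ to sink $\sigma(x)$ for all $x\in[m]$. Its cost is
\[
\cost(G)=\sum_{v}\max\{{\rm indeg}(v)-1,0\}.
\]
\end{Def}

Pippenger \cite{Pi2} used Bregman's theorem on permanents to bound the number of realized permutations in terms of the number of edges. We need a sharp bound in terms of the cost. As in Schrijver's proof \cite{Sch} of Bregman's theorem, we average over all ways of making one induction step.

\begin{pro}\label{half}
A router $G$ realizes at most $2^{\cost(G)/2}$ permutations.
\end{pro}
\pf Let $f(G)$ be the number of realized permutations. We use induction on the width $m$, the case $m=0$ being trivial. Assume $f(G)>0$. We may {\it trim} $G$, that is, delete all vertices which lie on no source--sink path. Afterwards, only the sources have indegree $0$, so $\cost(G)=|E(G)|-|V(G)|+m$.

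The {\it hull} $\overline P$ of a source--sink path $P$ consists of the vertices of $P$ and of all (weakly) connected components of $G-P$ which contain no terminal. If a source--sink path $P'$ lies in $\overline P$, then it has the same ends as $P$. Moreover, $\overline{P'}\subseteq\overline P$, since every vertex outside $\overline P$ is connected to a terminal within $G-\overline P$. Call an inclusion-minimal hull a {\it corridor}. Then, every source--sink path lies in at most one corridor, namely, its hull.

If $P$ is one of $m$ disjoint paths realizing $\sigma$, then the other paths avoid $\overline P$, and hence they avoid any corridor contained in $\overline P$. Applying this to each of the $m$ paths gives
\begin{equation}\label{avg}
m f(G)\le\sum_{K}f(G-K),
\end{equation}
where $K$ runs over the corridors.

Let $a(K)$ and $b(K)$ be the numbers of edges leaving and entering $K$, respectively. Since $K$ is connected, it spans at least $|K|-1$ edges. Thus,
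\[
|E(G-K)|-|V(G-K)|+m-1\le\cost(G)-a(K)-b(K).
\]
If $f(G-K)>0$, then trimming $G-K$ deletes no terminal and does not increase the left-hand side. Indeed, $G-K$ has a spanning forest whose roots are terminals, and every deleted vertex takes the edge to its parent with it. Consequently, by induction,
\begin{equation}\label{ind}
f(G-K)\le 2^{(\cost(G)-a(K)-b(K))/2}.
\end{equation}

Next, every vertex $v$ of a corridor $K=\overline P$ lies on a source--sink path inside $K$. For $v\notin P$, this holds because a source--sink path through $v$ must enter and leave the component of $v$ through vertices of $P$. Now let each vertex other than a sink choose one of its outgoing edges, uniformly and independently. A vertex of $K$ with $j\ge1$ edges leaving $K$ also has an outgoing edge inside $K$, so it chooses an edge inside $K$ with probability at least $1/(j+1)\ge2^{-j}$. Hence, with probability at least $2^{-a(K)}$, the path which follows the chosen edges from the source of $K$ lies in $K$. This happens for at most $m$ corridors at a time, so $\sum_K2^{-a(K)}\le m$. Reversing all edges gives $\sum_K2^{-b(K)}\le m$. By the Cauchy--Schwarz inequality,
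\[
\sum_K2^{-(a(K)+b(K))/2}\le m,
\]
and the claim follows from (\ref{avg}) and (\ref{ind}).\qed

\vspace*{0.3cm}\noindent{\it Proof of Theorem~\ref{displayed}.} A subdivision of a tree branches at $n-1$ of the $n+r-1$ tree nodes of $\cN$. Fix these nodes. Replace each of them by a sink for its incoming edge and by two sources for its outgoing edges. With the root as a further source and the leaves as further sinks, we obtain a router of width $2n-1$ and cost $r$. The subdivision realizes a permutation in this router, and the permutation determines the tree. Now apply Proposition~\ref{half}.\qed

\section{A Weighted Count of Networks}\label{sec-count}

Weller and Zeh \cite{WZ} multiply the number of networks by a bound on the number of tuples of trees which one network displays. To obtain the correct constant, we count each network with its own weight $d(\cN)^t$.

We use the following theorem of Lata{\l}a \cite{La}. Let $\Omega$ be a finite set and let $a$ be a real array indexed by $\Omega^3$, viewed also as a trilinear form. Let $\|a\|_1$ be its Euclidean norm, $\|a\|_2$ the largest operator norm of its three representations as an $\Omega\times\Omega^2$ matrix, and $\|a\|_3$ the maximum of $a(x,y,z)$ over Euclidean unit vectors $x,y,z$. Then, for independent standard Gaussian vectors $g,g',g''$ and all $p\ge2$,
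\begin{equation}\label{latala}
\big(\E|a(g,g',g'')|^p\big)^{1/p}\le C\big(p^{1/2}\|a\|_1+p\|a\|_2+p^{3/2}\|a\|_3\big).
\end{equation}

Our array records how subdivisions can pass through a node. Define $a_0$ on $\{0,1\}^3$ by
\[
a_0(0,0,0)=a_0(1,1,0)=a_0(1,0,1)=1,\qquad a_0(1,1,1)=1/t,
\]
with all other entries equal to $0$. Let $\Omega=\{0,1\}^t$ and $a=a_0^{\otimes t}$.

\begin{lmm}\label{norms}
We have $\|a\|_1\le e\,3^{t/2}$, $\|a\|_2\le e\,2^{t/2}$ and $\|a\|_3\le e\,(4/3)^{t/2}$.
\end{lmm}
\pf First omit the entry $1/t$ of $a_0$. Then, the first two norms are $\sqrt3$ and $\sqrt2$. For the third, take $y=(\cos\alpha,\sin\alpha)$ and $z=(\cos\beta,\sin\beta)$, and put $u=|\cos(\alpha+\beta)|$. The square of the maximum over $x$ is
\[
\cos^2\alpha\cos^2\beta+\sin^2(\alpha+\beta)\le\Big(\frac{1+u}{2}\Big)^2+1-u^2\le\frac43.
\]
Restoring the omitted entry multiplies each norm by at most $1+1/t$.

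The first two norms are multiplicative under tensor powers. For the third, split $x,y,z$ into blocks $x_i,y_j,z_k$ according to the first coordinate. Since $a_0\ge0$, we have for any array $b$,
\[
(a_0\otimes b)(x,y,z)\le\|b\|_3\sum_{i,j,k}a_0(i,j,k)|x_i||y_j||z_k|\le\|b\|_3\|a_0\|_3 .
\]
The claim follows by induction.\qed

\begin{pro}\label{moment}
For $1\le t\le\log_{3/2}n$, the sum over all networks with $n$ leaves and $r$ reticulations satisfies
\[
\sum_{\cN}d(\cN)^t\le\big(C(n+r)\big)^{n+r}(2t)^{tn}\Big(\frac43\Big)^{tr}.
\]
\end{pro}
\pf Let $v=n+2r-1$ be the number of inner nodes and let $p=v+n+1=2(n+r)$. Take independent standard Gaussian vectors $g^1,\ldots,g^5$ indexed by $\Omega$ and set
\[
F=\sum_{i,j,k\ \text{distinct}}a(g^i,g^j,g^k),\qquad \ell=\sum_{i=1}^5g^i_{(1,\ldots,1)}.
\]
Give three ordered slots to each factor $F$ of $F^v\ell^{n+1}$ and one slot to each factor $\ell$. By Wick's formula, $\E(F^v\ell^{n+1})$ is a sum of non-negative terms. A term is specified by a pairing of the slots and, for each pair, a color in $[5]$ and a mark in $\Omega$. The three colors at each factor $F$ must be distinct, and the mark at each factor $\ell$ must be $(1,\ldots,1)$. The value of the term is the product of the $v$ corresponding entries of $a$.

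For each network, fix a proper edge coloring with five colors. At each inner node, fix an order of the three edges in which the incoming edge of a tree node, or the outgoing edge of a reticulation, comes first. Also fix a subdivision for each displayed tree. Given a $t$-tuple of displayed trees, mark each edge by the vector which indicates the subdivisions containing it. Assign the factors $\ell$ to the root and the leaves in a fixed way. Every numbering of the inner nodes then gives a term of value $t^{-t(n-1)}$.

All these terms are different. Indeed, a term determines the underlying graph and the marks. The directions are recovered starting from the root, because at an inner node the direction of one edge and the order of the slots determine the other two directions. Finally, the orders of the slots identify each node by a walk from the root, so different numberings give different terms. Thus,
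\[
v!\,t^{-t(n-1)}\sum_{\cN}d(\cN)^t\le\E(F^v\ell^{n+1})\le\big(\E|F|^p\big)^{v/p}\big(\E|\ell|^p\big)^{(n+1)/p}
\]
by H\"older's inequality. Since $(3/2)^t\le p$, Lemma~\ref{norms} and (\ref{latala}) give
\[
(\E|F|^p)^{1/p}\le Cp^{3/2}(4/3)^{t/2}.
\]
Moreover, $(\E|\ell|^p)^{1/p}\le Cp^{1/2}$ and $p^v/v!\le e^p$. The sum is therefore at most $t^{tn}C^pp^{p/2}(4/3)^{tv/2}$, which implies the claim.\qed

\begin{pro}\label{lower}
Fix $\epsilon>0$. The proportion of $t$-tuples of trees which are displayed by a network with at most $(1-\epsilon)(t-1)nL/A$ reticulations tends to $0$, uniformly for $t\ge2$.
\end{pro}
\pf Let $r\le(1-\epsilon)(t-1)nL/A$, so that $r\le\min\{tn,2nL\}$. By Theorem~\ref{displayed}, we have $\log d(\cN)\le r/2+O(n\log L)$. Put $s=\min\{t,\lfloor\log_{3/2}n\rfloor\}$. We use this bound for $t-s$ of the factors $d(\cN)$ and Proposition~\ref{moment} for the other $s$:
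\[
\log\sum_{\cN}d(\cN)^t\le nL+r\Big(L+s\log\frac43+\frac{t-s}{2}\Big)+O(tn\log L).
\]
The expression in parentheses is at most $A+O(1)$, because $L+\log(4/3)\log_{3/2}n=\log_{3/2}n$. Hence, the right-hand side is at most $tnL-\epsilon(t-1)nL+O(tn\log L)$. There are $O(nL)$ values of $r$, whereas the number of all $t$-tuples is $2^{tnL+O(tn)}$.\qed

\section{From Trees to Permutations and Proof of Corollary~\ref{cor-univ}}\label{sec-perm}

Let $c(n,t)$ be the least number such that any $t$ permutations of $[n]$ are realized by one router of at most this cost. Note that the cost is additive over disjoint unions and that a new edge increases it by at most $1$. We will use two classical facts from switching theory.
\begin{itemize}
\item[(i)] For $m\ge2$, there is a router realizing all of $\Sym(m)$ which consists of at most $m\lceil\log m\rceil$ two-by-two switches \cite{Be,Wa,BD}. It has $O(m\log m)$ edges and cost at most $2m\lceil\log m\rceil$. We call it a {\it Bene\v{s} router}.
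\item[(ii)] Every permutation of $[J]\times[w]$ is a product of three permutations, where the outer two preserve the second coordinate and the middle one preserves the first coordinate. This {\it Clos decomposition} follows from K\"onig's edge coloring theorem; see \cite{Be}. The outer factors are realized by Bene\v{s} routers with $O(Jw\log J)$ edges in total. The middle factor consists of $J$ permutations of $[w]$, which we call its {\it parts}.
\end{itemize}

The next lemma shows that the shapes of the trees are cheap compared with their labels.

\begin{lmm}\label{shape}
We have $h(n,t)\le c(n,t)+O(n\log^2L)$, uniformly in $t$.
\end{lmm}
\pf Consider $k$ ordered vertices and the graphs on them with maximum degree at most $3$ whose edges all point forward. There is one DAG with $O(k\log^2k)$ edges which contains a subdivision of each such graph and has no path from any of the $k$ vertices to an earlier one. To build it, attach each vertex of the first half to three sources of a Bene\v{s} router, attach each vertex of the second half to three of its sinks, and recurse in both halves.

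Now let $T$ be a tree and put $b=\lceil L\rceil+1$. List the tree nodes in depth-first preorder, always visiting first a child with at most half of the leaves. Any path from the root enters such a first child at most $L$ times. Hence, at most $b$ edges lead from an initial segment of the list to later tree nodes. As $jb+1$ edges leave the first $jb$ tree nodes, at least $(j-1)b+1$ of these edges end in leaves.

We can therefore arrange the nodes of $T$ in a topological order consisting of the following blocks. The first block has the root, $b$ tree nodes and one leaf. Each further block has $b$ tree nodes followed by $b$ leaves, except that the last block has the remaining $O(b)$ nodes, with the leaves at the end. The positions of the leaves do not depend on $T$, and exactly $b$ edges pass each boundary between two blocks. Insert $b$ vertices at each boundary to subdivide these edges, and apply the first paragraph to each block together with its boundaries. This gives a DAG with $O(n\log^2L)$ edges which contains a subdivision of every tree, with a fixed root and with a fixed set of leaves labeled in some order.

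Given $t$ trees, join these leaves to the sources of a router which corrects the $t$ orders, and label its sinks by $[n]$. It remains to turn the result into a network. Keep only the union of the $t$ subdivisions, and add an edge above the root and below each leaf. Replace each inner vertex by a binary tree which merges its incoming edges, followed by a binary tree which branches into its outgoing edges. Finally, repeatedly suppress vertices with indegree and outdegree $1$ and remove duplicate edges. The number of reticulations is at most the cost of the DAG, and all $t$ trees are still displayed.\qed

\vspace*{0.3cm}\noindent{\it Proof of Corollary~\ref{cor-univ}.} A Bene\v{s} router and Lemma~\ref{shape} give
\begin{equation}\label{univ}
h(n,t)\le2nL+O(n\log^2L)
\end{equation}
for all $t$. If a network with $r=O(nL)$ reticulations displays all trees, then Theorem~\ref{displayed} yields $nL\le r/2+O(n\log L)$. This proves (a).

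The upper bound in (b) follows from Theorem~\ref{displayed}. For the lower bound, put $k=\lfloor r/(2n)\rfloor$. Divide the leaves of a caterpillar into groups of size $2^k$ and at most one smaller group, and attach a Bene\v{s} router below each group. The cost is at most $2nk\le r$. The routers realize $2^{nk-O(n)}$ labelings, and at most two labelings give the same tree.\qed

\section{Construction of Routers and Proof of Theorem~\ref{main}}\label{sec-constr}

This section is devoted to the following bound.

\begin{pro}\label{upper}
Suppose that $t/L\to\theta\in(0,\infty)$. For $(\gamma,\beta)=(1,\log(4/3))$ and for $(\gamma,\beta)=(2,1)$,
\[
c(n,t)\le(1+o(1))\frac{\gamma\,tn}{1+\beta\theta}.
\]
\end{pro}

We assume that $n$ is large and fix the parameters
\[
q=\Big\lfloor\frac{\log L}{10}\Big\rfloor,\qquad w=\Big\lceil\frac nq\Big\rceil,\qquad m=2w,\qquad\Delta=2^{L^{1/4}},\qquad D=2^{\lceil\sqrt L\rceil}.
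\]
Thus, $wq\sim n$, $m=o(n)$, $\log m\sim L$ and $4^q\le L^{1/5}$.

The building block is the {\it module} of $q$ permutations $\tau_1,\ldots,\tau_q\in\Sym(w)$. It has $2w$ {\it lines}, namely, $w$ rows and $w$ columns. Row $x$ meets column $\tau_j(x)$ in a {\it crossing} of level $j$. Each line is a path which begins at its own start vertex, passes its $q$ crossings in the order of their levels, and stops at its own end vertex. There are three types of modules.
\begin{itemize}
\item[(I)] The lines are directed, and a crossing is a vertex shared by the two lines. Here, $(\gamma,\beta)=(1,\log(4/3))$.
\item[(II)] The lines are directed, and a crossing is a switch: each of the two lines has two consecutive vertices in it, and an edge leads from the first vertex of each line to the second vertex of the other. Here, $(\gamma,\beta)=(2,1)$.
\item[(III)] The graph is undirected, and a crossing is an edge which joins a vertex of one line to a vertex of the other. Here, $(\gamma,\beta)=(1,1)$.
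\end{itemize}
Type III will only be used in Section~\ref{sec-unrooted}. Types I and II have cost $\gamma wq$. In every type, the module {\it stores} each $\tau_j$: changing lines at level $j$ gives disjoint paths from the start of row $x$ to the end of column $\tau_j(x)$ for all $x$.

Let $\Gamma$ be the $q$-regular bipartite multigraph whose vertices are the lines and whose edges are the crossings. A line is {\it good} if the ball of radius $4^q$ around it induces a tree in $\Gamma$, and it is {\it bad} otherwise. Such a ball meets at most $q^{4^q+2}\le\Delta/4$ edges. We call the module {\it generic} if at most $w/L$ of its lines are bad.

Partition $[w]$ into intervals with lengths between $D$ and $2D$, and call a permutation {\it local} if it preserves each interval.

\begin{lmm}\label{generic}
Let $\tau_1,\ldots,\tau_q$ be arbitrary and let $\alpha_1,\ldots,\alpha_q$ be independent uniformly random local permutations. Then, the module of $\tau_1\alpha_1^{-1},\ldots,\tau_q\alpha_q^{-1}$ is generic with probability $1-o(1/L)$.
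\end{lmm}
\pf Reveal the edges which meet the ball around a given line one at a time. The other end of each new edge is uniformly distributed over at least $D-\Delta$ lines. So, the line is bad with probability at most $\Delta^2/(D-\Delta)=o(L^{-2})$. Now use Markov's inequality.\qed

Besides storing $q$ permutations, a generic module realizes many others.

\begin{lmm}\label{rich}
After adding at most $m$ isolated edges to a generic module, one can choose $m$ sources and $m$ sinks so that it realizes a set $S\subseteq\Sym(m)$ with the following properties:
\begin{itemize}
\item[{\rm (a)}] $(\beta-o(1))n\le\log|S|\le Cn$;
\item[{\rm (b)}] the bipartite graph $\{(x,s(x)):x\in[m],\ s\in S\}$ has maximum degree at most $\Delta$.
\end{itemize}
\end{lmm}
\pf Call an (oriented) path {\it short} if its ends are start or end vertices of lines, it begins on a good line, and it changes lines at most $4^q$ times. The changes of lines form a trail in a subtree of $\Gamma$. Hence, a short path is determined by its ends. Moreover, each vertex is joined by short paths to at most $\Delta$ others.

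We claim that there are at least $2^{\beta wq-O(w)}$ families of disjoint short paths. Given this, fix the most frequent sets of initial and final vertices, which loses a factor of at most $3^{4w}$. Take these sets as the sources and sinks, and add isolated edges to reach width $m$. Different families now give different permutations, and (a) and (b) follow. (The upper bound in (a) holds since the module has $O(n)$ edges.)

For type I, close each line into a directed cycle through its crossings. This gives a directed multigraph on the $wq$ crossings with all indegrees and outdegrees equal to $2$. If $Y$ is its adjacency matrix, then the permanent of $I+Y$ counts the families of disjoint directed cycles. By a theorem of Voorhoeve \cite{Vo}, a $k\times k$ matrix of non-negative integers with all row and column sums equal to $3$ has permanent at least $(4/3)^k$. Opening the lines again, we obtain at least $(4/3)^{wq}$ families of disjoint paths from start vertices to end vertices. For type II, the settings of the switches give $2^{wq}$ such families. In both cases, delete the paths which begin on a bad line. At most $(2^q+1)^{w/L}\le 2^w$ families give the same result, and the claim follows.

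For type III, let $F$ be a set of crossings. On each line, join the first crossing in $F$ to the second, the third to the fourth, and so on. If one is left over, join it to the end vertex. Together with $F$, this gives a disjoint union of cycles and paths between end vertices. Orient the paths arbitrarily.

Choose $F$ uniformly at random, and condition on it containing a given crossing of two good lines. Follow the component of this crossing in one direction. In each of the first $4^q/2$ steps, we enter a line whose other $q-1$ crossings have not been examined. With probability $2^{1-q}$, none of them is in $F$, and then the path ends. So, the component is a path with at most $4^q$ crossings, except with probability at most $2e^{-2^q}$. At most $w/L$ paths begin on a bad line. Therefore, the expected number of crossings of $F$ whose component is not a short path is at most
\[
2wq\,e^{-2^q}+(q+4^q)w/L\le w/q .
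\]
For at least half of the $2^{wq}$ sets $F$, this number is at most $2w/q$. Such an $F$ is determined by its short paths and a set of at most $2w/q$ further crossings, for which there are $2^{O(w)}$ choices. This proves the claim.\qed

Next, we form a {\it chain} of $M$ generic modules of the same type, with sets $S_1,\ldots,S_M$ from Lemma~\ref{rich}. Take copies $V_0,\ldots,V_M$ of $[m]$ and permutations $\pi_1,\ldots,\pi_M\in\Sym(m)$. Join $x\in V_{j-1}$ to source $\pi_j(x)$ of module $j$, and join sink $y$ of module $j$ to $y\in V_j$. Each $s=(s_1,\ldots,s_M)\in\prod_jS_j$ gives $m$ disjoint paths from $V_0$ to $V_M$. The $k$-th path meets $V_j$ in $X_j(k)$, where
\[
X_0={\rm id},\qquad X_j=s_j\pi_jX_{j-1}.
\]

The end of a path cannot record more than $\log m$ bits, however many choices are made along it. We therefore cut the paths into pieces. To {\it split} a vertex of $V_j$ with $0<j<M$ means to replace it by a new sink, which keeps the edge from module $j$, and a new source, which keeps the edge to module $j+1$. After splitting any set of vertices, and with $V_0$ and $V_M$ as further sources and sinks, every $s$ realizes a permutation $\varphi(s)$.

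\begin{lmm}\label{chain}
Let $M=\Theta(L)$. The permutations $\pi_j$ and the split vertices can be chosen so that the width $N$ of the chain and the set $R$ of all $\varphi(s)$ satisfy
\[
(\beta-o(1))\frac{Mn}{L}\le N=O(n),\qquad\log|R|\ge(1-o(1))N\log N.
\]
\end{lmm}
\pf Choose all $\pi_j$ and $s_j$ uniformly and independently. Put $W_j=\pi_jX_{j-1}$ and note that the pairs $(W_j,s_j)$ are independent. Among the elements of $S_j$ which agree with $s_j$ at $W_j(1),\ldots,W_j(k-1)$, let $p_{j,k}$ be the proportion which also agree with it at $W_j(k)$. Set $I_{j,k}=-\log p_{j,k}$. Then,
\[
\sum_{k=1}^mI_{j,k}=\log|S_j|,
\]
and for fixed $k$, the variables $I_{j,k}$ are independent. By Lemma~\ref{rich}(b), we have $\E I_{j,k}\le\log\Delta$ and ${\mathbb P}(I_{j,k}>\log\Delta+x)\le2^{-x}$. In particular, the variance of $I_{j,k}$ is $O(\sqrt L)$.

For each $k$, divide $\{1,\ldots,M\}$ greedily into consecutive {\it segments} $(u,v]$ with
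\[
L\le\sum_{u<j\le v}\E I_{j,k}\le L+\log\Delta
\]
and a remainder for which this sum is less than $L$. The remainders contribute at most $mL=o(nL)$ in total. Thus, the number of all segments is
\[
N_0=(1+o(1))L^{-1}\sum_j\log|S_j|.
\]

Fix $k$ and one of its segments $(u,v]$. Let ${\mathcal F}$ consist of all $\pi_j$, all $X_j(k')$ with $k'<k$, and all $X_j(k)$ with $j\le u$. We claim that the conditional entropy satisfies, uniformly over all segments,
\begin{equation}\label{entropy}
H(X_v(k)\mid{\mathcal F})\ge(1-o(1))L.
\end{equation}

Given ${\mathcal F}$, the $s_j$ with $j>u$ are independent, and $s_j$ is uniform on the elements of $S_j$ which move the first $k-1$ paths correctly. Let $P_j(y,z)$ be the conditional probability that $s_j\pi_j(y)=z$, let $\mu_j$ be the conditional law of $X_j(k)$, and put $Z_j=\mu_j(X_j(k))$. Then, $Z_u=1$ and
\[
Z_j=p_{j,k}Z_{j-1}+e_j,\qquad\text{where}\qquad e_j=\sum_{y\ne X_{j-1}(k)}\mu_{j-1}(y)P_j(y,X_j(k)).
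\]
A term of $e_j$ vanishes unless $\pi_j(y)$ and $\pi_j(X_{j-1}(k))$ have a common neighbor in the graph of Lemma~\ref{rich}(b). Both $\mu_{j-1}$ and $X_{j-1}(k)$ are functions of $(\pi_i,s_i)_{i<j}$, so they are independent of $\pi_j$. Hence, $\E e_j\le\Delta^2/(m-1)$. Iterating the recurrence gives
\[
Z_v\le2^{-\sum_{u<j\le v}I_{j,k}}+\sum_{u<j\le v}e_j.
\]
The sum in the exponent has mean at least $L$ and variance $O(L^{3/2})$, and the last sum has mean at most $2^{-(1-o(1))L}$. Thus, $Z_v\le2^{-(1-o(1))L}$ with probability $1-o(1)$. Since $Z_v\le1$ and $H(X_v(k)\mid{\mathcal F})=\E\log(1/Z_v)$, this proves (\ref{entropy}).

Let $X$ be the list of the positions $X_v(k)$ at the ends of all segments, ordered by $k$ and then by $v$. By (\ref{entropy}) and the chain rule, $H(X\mid\pi_1,\ldots,\pi_M)\ge(1-o(1))N_0L$. So, we can fix the $\pi_j$ such that $X$ takes at least $2^{(1-o(1))N_0L}$ values. Each value marks a subset of $V_1\cup\cdots\cup V_{M-1}$, and there are at most $2^{mM}=2^{o(nL)}$ such subsets. Split the vertices of the subset which belongs to the most values. For every $s$ which marks this subset, $\varphi(s)$ determines $X$, since we can follow each of the $m$ paths from one split vertex to the next. Hence, $\log|R|\ge(1-o(1))N_0L$. Finally, $N_0\le N\le N_0+m$, so $N\sim N_0$ and $\log N\sim L$.\qed

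The chain realizes many permutations, but we need prescribed ones. The next lemma bridges this gap. Its idea, hashing a block source with a random function, comes from randomness extraction; see \cite{CG}.

\begin{lmm}\label{hash}
Let $R\subseteq\Sym(N)$ with $\log|R|\ge(1-\eta)N\log N$. Let $0<\delta<1$ and $Q=\lfloor N^{1-\delta}\rfloor$. If $\chi,\psi:[N]\to[Q]$ are independent uniformly random colorings, then for each $\sigma\in\Sym(N)$,
\[
\E\min_{\varphi\in R}\big|\{x:\chi(\varphi(x))\ne\psi(\sigma(x))\}\big|\le N\Big(\frac{2(\eta+1/\log N)}{\delta}+N^{-\delta/4}\Big).
\]
\end{lmm}
\pf We may assume that $\sigma$ is the identity. Let $\varphi$ be uniform on $R$ and independent of $\chi$, and let $\nu_x$ be the law of $\varphi(x)$ given $\varphi(1),\ldots,\varphi(x-1)$. Let $\lambda_x$ be the total mass of the atoms of $\nu_x$ which exceed $N^{\delta/2-1}$. There are at most $N^{1-\delta/2}$ such atoms, so
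\[
H(\nu_x)\le1+(1-\lambda_x\delta/2)\log N.
\]
Since $\sum_x\E H(\nu_x)=\log|R|$, it follows that $\sum_x\E\lambda_x\le2N(\eta+1/\log N)/\delta$.

For fixed $\nu_x$, the mass of the other atoms in a given color class of $\chi$ has mean $(1-\lambda_x)/Q$ and variance at most $N^{\delta/2-1}/Q$. So, the expected total variation distance between the image of $\nu_x$ under $\chi$ and the uniform law on $[Q]$ is at most $\lambda_x+N^{-\delta/4}$.

Now generate $\chi$ first, and then the pairs $(\varphi(x),\psi(x))$ for $x=1,\ldots,N$. Given the past, let $\varphi(x)$ have law $\nu_x$, let $\psi(x)$ be uniform, and couple them so that $\chi(\varphi(x))=\psi(x)$ with maximal probability. Then, both $(\chi,\varphi)$ and $(\chi,\psi)$ have the required joint laws, and the expected number of disagreements is the sum of the above distances.\qed

We will apply the lemma with $N=\Theta(n)$, $\eta=o(1)$ and $\delta=(\eta+1/\log N)^{1/2}$, so that its right-hand side is $o(n)$. By Chernoff's bound, all color classes have size at most $2N/Q$ with probability $1-o(1)$. For such colorings, add $N$ new {\it targets}. For each color, join the sinks having this color under $\chi$ to the targets having this color under $\psi$ through a Bene\v{s} router of width $\lceil 2N/Q\rceil$. This {\it final stage} has $O(\delta N\log N)=o(nL)$ edges. With it, all sources $x$ satisfying $\chi(\varphi(x))=\psi(\sigma(x))$ are joined by disjoint paths to their targets $\sigma(x)$.

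\vspace*{0.3cm}\noindent{\it Proof of Proposition~\ref{upper}.} Extend the given permutations by fixed points to a set of size $qw$ and apply the Clos decomposition with $J=q$. The outer factors need $o(nL)$ edges. It remains to realize, for each $i\in[t]$, the parts $\tau_{i,1},\ldots,\tau_{i,q}\in\Sym(w)$ simultaneously. Fix $0<\epsilon<\beta\theta$ and put
\[
q_1=\Big\lceil\frac{(1+\epsilon)q}{1+\beta\theta}\Big\rceil\le q.
\]

We first deal with the parts $k\le q_1$. Divide the indices $i$ into $\lceil t/q\rceil$ groups of size $q$, repeating some permutations if necessary. For each group and each $k\le q_1$, build the module of the permutations $\tau_{i,k}\alpha_{i,k}^{-1}$, where $i$ runs over the group and the $\alpha_{i,k}$ are local. The number of modules is
\[
M=q_1\lceil t/q\rceil\sim\frac{(1+\epsilon)t}{1+\beta\theta}=\Theta(L).
\]
By Lemma~\ref{generic}, we can choose the $\alpha_{i,k}$ so that all modules are generic. Lead the sources of part $k$ through one Bene\v{s} router for each interval of $[w]$, and from there to the starts of the rows of all modules for part $k$. Join the ends of the columns of these modules to the sinks of part $k$. This takes $O(n\sqrt L+mM)=o(nL)$ edges. For index $i$, the Bene\v{s} routers apply $\alpha_{i,k}$, and the module of the group of $i$ applies $\tau_{i,k}\alpha_{i,k}^{-1}$. Thus, the first $q_1$ parts are realized without entering a module of any other group.

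For the remaining parts, connect the same $M$ modules into a chain as in Lemma~\ref{chain}. Its width satisfies
\[
N\ge(1-o(1))\frac{(1+\epsilon)\beta\theta}{1+\beta\theta}\,n\ge(q-q_1)w.
\]
Hence, for each $i$, the parts $k>q_1$ can be extended by fixed points to one permutation $\sigma_i\in\Sym(N)$. Join the sources of these parts to the corresponding sources of the chain.

Index $i$ cannot use the modules of its own group a second time. By the pigeonhole principle, we can fix the elements $s_j$ for these $q_1$ modules so that the set $R_i$ of the permutations $\varphi(s)$ which are still possible satisfies
\[
\log|R_i|\ge\log|R|-O(qn)\ge(1-o(1))N\log N.
\]
We make this choice once for each group. For each module $j$, add edges from $x\in V_{j-1}$ to $s_j\pi_j(x)\in V_j$, where $s_j$ is the element fixed by the group of that module. (At split vertices, these edges leave the source and enter the sink.) With these $mM$ edges, every element of $R_i$ is realized without entering a module of the group of $i$.

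Apply Lemma~\ref{hash} to each pair $(R_i,\sigma_i)$, with the same colorings. By Markov's inequality, there are colorings with classes of size at most $2N/Q$, and elements $\varphi_i\in R_i$, such that $\chi(\varphi_i(x))\ne\psi(\sigma_i(x))$ for only $o(tn)$ pairs $(i,x)$. Add the final stage and join its targets to the corresponding sinks of the parts $k>q_1$. For each exceptional pair $(i,x)$ belonging to one of these parts, add a direct edge from the source of the part to the required sink.

The resulting graph is acyclic and realizes all $t$ permutations. Apart from the modules, it has $o(nL)$ edges. Its cost is therefore at most
\[
\gamma Mwq+o(nL)=(1+\epsilon+o(1))\frac{\gamma\,tn}{1+\beta\theta}.
\]
Since $\epsilon$ was arbitrary, the claim follows.\qed

\vspace*{0.3cm}\noindent{\it Proof of Theorem~\ref{main}.} The lower bound and the statement on random trees are Proposition~\ref{lower}. For the upper bound, by passing to subsequences, we may assume that $t/L\to\theta\in[0,\infty]$. We use (\ref{trivial}) if $\theta=0$ and (\ref{univ}) if $\theta=\infty$. Otherwise, we use Lemma~\ref{shape} with the better of the two bounds in Proposition~\ref{upper}.

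Finally, $A=B=L+t\log(4/3)$ for $t\le\log_{3/2}n$, and $A\sim B\sim t/2$ if $t/L\to\infty$. The ratio $A/B$ is largest at $t=\log_{9/8}n$, where it equals $1.103\ldots$.\qed

\section{Unrooted Networks}\label{sec-unrooted}

An {\it unrooted network} is a connected simple graph whose vertices have degree $1$ or $3$, with the vertices of degree $1$ labeled by $[n]$. Its number of reticulations is $r=|E|-|V|+1$. It displays an unrooted tree if it contains a subdivision of it, and $h^{\rm u}(n,t)$ is defined in the same way as $h(n,t)$.

We now allow routers to be undirected, with cost
\[
\frac12\sum_v\max\{\deg(v)-2,0\}.
\]
This cost is again additive and grows by at most $1$ with each new edge. A module of type III has cost $wq$. Let $c^{\rm u}(n,t)$ be the undirected version of $c(n,t)$.

The proof of Lemma~\ref{shape} gives
\begin{equation}\label{shape-u}
h^{\rm u}(n,t)\le c^{\rm u}(n,t)+O(n\log^2L).
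\end{equation}
Indeed, root each tree on some edge, carry out the construction, and then forget the root and the directions. The union of the subdivisions is connected, and its cyclomatic number exceeds its cost by at most $1$. Each subdivision uses at most three edges at a vertex, so vertices of higher degree can be resolved into trees arbitrarily.

The proof of Proposition~\ref{upper} applies without change to modules of type III, since everything outside the modules was bounded by its number of edges. Thus,
\begin{equation}\label{upper-u}
c^{\rm u}(n,t)\le(1+o(1))\frac{tn}{1+\theta}\qquad\text{if } t/L\to\theta\in(0,\infty).
\end{equation}

For larger $t$, a Bene\v{s} router is too expensive. To replace it, we use two further known results. First, there are routers of width $n$ with $O(n)$ edges, called superconcentrators, in which any $k$ sources can be joined to any $k$ sinks by disjoint paths in some order \cite{Pi1}. Second, if a function $f$ on $\Sym(n)$ changes by at most $2$ under each transposition, then ${\mathbb P}(f\ge\E f+x)\le2e^{-x^2/(Cn)}$ for a uniformly random permutation \cite{Ma}.

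\begin{pro}\label{all-u}
There is an undirected router of cost at most $(1+o(1))nL$ which realizes all of $\Sym(n)$.
\end{pro}
\pf Fix $\epsilon>0$ and apply Lemma~\ref{chain} to $\lceil(1+\epsilon)L\rceil$ generic modules of type III. The chain has width $N\ge n$ and cost at most $(1+\epsilon+o(1))nL$. For $\sigma\in\Sym(n)$, extended by fixed points, let $f(\sigma)$ be the minimum in Lemma~\ref{hash}. Choose colorings with classes of size at most $2N/Q$ for which the average of $f$ is $o(n)$, and add the final stage.

By the above concentration inequality, $f(\sigma)\le k:=\lceil\E f+n/L\rceil$ for all but a proportion $2e^{-n/(CL^2)}$ of the permutations. In parallel to the chain, add a superconcentrator, a Bene\v{s} router of width $k=o(n)$ and a second superconcentrator in series. These have $o(nL)$ edges and can serve any $k$ exceptional sources. We obtain a router $U_n$ of cost at most $(1+\epsilon+o(1))nL$ which realizes all but a proportion $2e^{-n/(CL^2)}$ of $\Sym(n)$.

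We remove the exceptions by random shifts, as in Lautemann \cite{Lau}. Put $J=\lceil L^5\rceil$, $J'=\lceil J/L\rceil$ and $n'=\lceil n/J\rceil$. Take $J+J'$ copies of $U_{n'}$ and renumber the sources of each copy uniformly and independently. A given permutation of $[n']$ is missed by $J'$ or more copies with probability at most
\[
2^{J+J'}\big(2e^{-n'/(CL^2)}\big)^{J'}<1/n'!.
\]
So, we can fix the numberings such that each permutation is missed by fewer than $J'$ copies.

Now take the Clos decomposition of any permutation of $[J]\times[n']$. Its $J$ parts can be assigned greedily to distinct copies which realize them. The outer factors and this assignment are realized by $2n'$ Bene\v{s} routers of width $J+J'$, which have $O(n\log L)$ edges in total. The cost of the whole router is at most $(1+\epsilon+o(1))nL$, and $\epsilon$ was arbitrary.\qed

\vspace*{0.3cm}\noindent{\it Proof of Theorem~\ref{unrooted}.} For the upper bound, assume again that $t/L\to\theta$. If $\theta=0$, we root the trees and use (\ref{trivial}). Otherwise, we combine (\ref{shape-u}) with (\ref{upper-u}) or with Proposition~\ref{all-u}.

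The lower bound is the argument of \cite{WZ} with a sharper count of the displayed trees. A network has $v=n+2r-2$ inner vertices. As in Proposition~\ref{moment}, it gives $v!$ different pairings of $3v+n$ slots, so there are at most $(C(n+r))^{n+r}$ networks. Once the $n-2$ branching vertices of a subdivision are chosen, the parities of all its degrees are known, and at most $2^r$ edge sets have prescribed degree parities. Hence, a network displays at most $\binom{v}{n-2}2^r$ trees. For $r\le(1-\epsilon)(t-1)nL/(t+L)$, the logarithm of the number of displayed $t$-tuples is therefore at most
\[
nL+r(L+t)+O(tn\log L)\le tnL-\epsilon(t-1)nL+O(tn\log L).
\]
We conclude as in Proposition~\ref{lower}.\qed

\section{Conclusion}\label{sec-con}

We determined the first-order asymptotics of the largest hybridization number of $t$ unrooted trees for all $t$. For rooted trees, we did so for $t\le\log_{3/2}n$ and for $t/\log n\to\infty$, which includes networks displaying all trees. In all these cases, random trees are asymptotically as hard to combine as any others.

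The main question left open is the rooted case with $\log_{3/2}n<t=O(\log n)$, where our bounds do not match. We conjecture that the upper bound of Theorem~\ref{main} is the truth. This would mean a phase transition at $t=\log_{9/8}n$, where networks made of switches overtake locally tree-like ones. The proof of Proposition~\ref{moment} stops at $\log_{3/2}n$ because Wick's formula also counts graphs with many parallel edges, in which many subdivisions represent the same tree. Proposition~\ref{half} discounts such repetitions, but we have not been able to merge the two arguments.

A second question concerns the next term in Corollary~\ref{cor-univ}(a), which by our proof lies between $-O(n\log\log n)$ and $O(n(\log\log n)^2)$. What is its sign? Finally, the networks in \cite{Ha,Zh,BS} have every tree as a base tree, that is, as a spanning subdivision. Our lower bound of $(2-o(1))n\log n$ applies to them, and it would be interesting to know whether it is still attained under this stronger requirement.

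\end{document}
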